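\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The little Grothendieck theorem for Sobolev spaces without invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tw}{Theorem}
\newtheorem{Cj}{Conjecture}
\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\maketitle

\begin{abstract}
We prove that an operator between Hilbert spaces factorizes through the Sobolev space $W^1_1(\T^3)$ if and only if it is compact. In dimension two a quantitative theorem survives: the restriction to $W^1_2(\T^2)$ of any Hilbert space valued operator on $W^1_1(\T^2)$ has singular numbers $O(1/\log n)$.
\end{abstract}

\section{Introduction}

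By the little Grothendieck theorem, the Hilbert space operators which factorize through $L_1$ are exactly the Hilbert--Schmidt operators (cf. \cite{Gro}, \cite{DJT}). Kislyakov \cite{Kis} found that this fails when $L_1$ is replaced by $W^1_1(\T^d)$, $d\geq 2$. It is then natural to ask which operators do factorize through the Sobolev space. Kazaniecki, Pakosz and Wojciechowski \cite{KPW} showed that a translation invariant factorization forces membership in the Schatten classes of order $p>2d+4$, and they proposed the following.

\begin{Cj}[\cite{KPW}]\label{cj}
If a Hilbert space operator factorizes through $W^1_1(\T^d)$, then it lies in a Schatten class of finite order.
\end{Cj}

The closest later work is that of Pham \cite{Pham}. Let $J$ denote the inclusion $W^1_2(\T^d)\to W^1_1(\T^d)$. He proved the following for every order $k\geq1$ (Theorems 1.1 and 1.2 there).
\begin{itemize}
\item For $d\geq4$ the space $W^k_1(\T^d)$ contains a complemented copy of $\ell_2$. So Conjecture \ref{cj} fails, and every operator on $\ell_2$ factorizes.
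\item For $d\leq3$ every operator from $W^k_1(\T^d)$ to a Hilbert space is completely continuous. So only compact operators factorize.
\item For $d=3$ the inclusion $\ell_2\to\ell_q$ factorizes for every $q>2$. So the identity of $\ell_2^n$ factorizes with constant $C_\varepsilon n^\varepsilon$.
\end{itemize}
He also reports that Nazarov has announced, as joint work with Kazaniecki and Wojciechowski, the failure of the Dunford--Pettis property for $d\geq2$.

The compactness theorem of \cite{Pham} comes from a limiting argument and gives no rate. This leaves open whether any quantitative little Grothendieck theorem holds in dimensions two and three. In dimension three we give the complete answer.

\begin{tw}\label{main}
Let $k\geq1$. An operator between Hilbert spaces factorizes through $W^k_1(\T^3)$ if and only if it is compact.
\end{tw}

The new implication rests on the fact that $W^1_1(\T^3)$, which has no complemented copy of $\ell_2$, contains the spaces $\ell_2^n$ uniformly complemented.

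\begin{tw}\label{three}
There is a constant $C$ such that for every $n$ one can find operators $A\colon\ell_2^n\to W^1_2(\T^3)$ and $B\colon W^1_1(\T^3)\to\ell_2^n$ with $BJA=\mathrm{Id}$ and $\|A\|\,\|B\|\leq C$.
\end{tw}

Let us deduce Theorem \ref{main}. Necessity is Pham's theorem. For sufficiency we use two elementary facts from \cite[Lemma 2.4 and Proposition 2.2]{Pham}: the operator $J$ factorizes through $W^k_1(\T^3)$, and this space is isomorphic to its $\ell_1$-sum. A compact operator can be written as $T=\sum_jTP_j$, where the $P_j$ are mutually orthogonal projections of finite rank, $t_j=\|TP_j\|>0$ and $\sum t_j<\infty$. By Theorem \ref{three} we have factorizations $P_j=B_jA_j$ through $W^k_1(\T^3)$ with $\|A_j\|\leq1$ and $\|B_j\|\leq C_k$. The maps
\[
x\mapsto(t_jA_jx)_j,\qquad (f_j)_j\mapsto\sum_jt_j^{-1}TP_jB_jf_j
\]
factorize $T$ through $\ell_1(W^k_1(\T^3))$.

In the plane the analogue of Theorem \ref{three} is false. We write $s_n$ for the $n$-th singular number.

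\begin{tw}\label{two}
There is a constant $C$ such that every bounded operator $B$ from $W^1_1(\T^2)$ to a Hilbert space satisfies
\[
s_n(BJ)\leq\frac{C\|B\|}{\log(n+1)},\qquad n=1,2,\dots
\]
\end{tw}

Thus $T=BA$ has singular numbers $O(1/\log n)$ whenever $A$ is bounded into $W^1_2(\T^2)$. An invariant operator $A\colon L_2\to W^1_1$ always has this property, but neither factor needs to be invariant here. Theorem \ref{three} is proved in Sections \ref{s3}--\ref{sl2}, and Theorem \ref{two} in Sections \ref{s2}--\ref{sl4}.

\begin{rem}
By Theorem \ref{three}, $(\bigoplus\ell_2^n)_{\ell_1}$ is complemented in $W^1_1(\T^3)$. Hence the dual of this space contains a complemented copy of $(\bigoplus\ell_2^n)_{\ell_\infty}$, and so one of $\ell_2$, although the space itself contains none.
\end{rem}

\begin{rem}
Martingales with constrained differences are a known model for $W^1_1$ \cite{ASW}, and their realization by laminates is standard (cf. \cite{CFM}). Estimating them by a special convex function is Burkholder's method \cite{Bur}. The idea of integrating the second variation of a convex function over all directions is used in \cite{Pham}. The cell quantity in Section \ref{sl4} is borrowed from homogenization \cite{DMM}. The new ingredient of Theorem \ref{three} is the choice of directions: one angle is drawn afresh at each step, while the other performs a slow random walk which a gradient cannot follow.
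\end{rem}

\begin{rem}
The plane is not completely settled here. Theorem \ref{two} gives no uniform rate for a general $A$ with values in $W^1_1(\T^2)$, and we do not claim that the logarithm is optimal. We expect the following.
\end{rem}

\begin{Cj}
The spaces $\ell_2^n$ are not uniformly complemented in $W^1_1(\T^2)$. Moreover, the operator $BJ$ of Theorem \ref{two} lies in a Schatten class of finite order.
\end{Cj}

Throughout, $\T=\R/\Z$ and the scalars are real; the complex case follows by complexification. The space $W^1_2$ carries the inner product $\int fg+\nabla f\cdot\nabla g$. The letters $c,C$ denote positive absolute constants, and $\av_Q$ is the average over $Q$.

\section{Euclidean subspaces in dimension three}\label{s3}

\begin{df}
A \emph{directed tree} is a finite rooted tree in which each inner vertex $v$ carries a vector $\omega_v\in\R^3\setminus\{0\}$. A random path starts at the root and chooses among the children with equal probabilities; $p_v$ is the probability that it visits $v$. An $\R^3$-valued martingale $M$ on the tree is \emph{admissible} if $M(v')-M(v)\in\R\omega_v$ for every child $v'$ of $v$. If $v$ has exactly two children $v^\pm$, we define $a_v(M)$ by
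\[
M(v^\pm)=M(v)\pm a_v(M)\,\omega_v .
\]
\end{df}

Let $K\geq10^4$ and $\delta=K^{-1/2}$. The tree $\mathcal T_K$ consists of $K$ rounds, and each round has two splittings. Put $\varphi_0=0$.
\begin{enumerate}
\item Round $k$ starts at a vertex with direction $e_3$ and with $2K$ children. These are labelled by the pairs $(\sigma,\zeta)$ with $\sigma=\pm1$ and $\zeta\in\{\frac1K,\frac2K,\dots,1\}$.
\item At the child $(\sigma,\zeta)$ we set $\varphi_k=\varphi_{k-1}+\sigma\delta$. This vertex has direction $(\cos\varphi_k,\sin\varphi_k,\zeta)$ and two children.
\end{enumerate}
Let $\mathcal A_k$ be the set of vertices of the second kind in round $k$. For an admissible $M$, let $M_k$ be its value after $k$ rounds. Let $a_k$ be the random variable equal to $a_v(M)$ on the paths through $v\in\mathcal A_k$.

We need two lemmas. The first is an inequality of Paley type on this tree.

\begin{lem}\label{l1}
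If $\sum_{k=1}^K\lambda_k^8\leq K$, then every admissible martingale on $\mathcal T_K$ satisfies
\[
\delta\sum_{k=1}^K|\lambda_k|\,\E|a_k|\leq C\,\E|M_K| .
\]
\end{lem}

The second transfers any directed tree to the torus.

\begin{lem}\label{l2}
Let $\mathcal A$ be a set of vertices with two children in a directed tree, and let $\eta>0$. There are smooth functions $\phi_v$, $v\in\mathcal A$, on $\T^3$ and a linear map $f\mapsto M^f$ from $W^1_1(\T^3)$ to the admissible martingales with the following properties.
\begin{enumerate}
\item The terminal value of $M^f$ has $L_1$ norm at most $2\|f\|_{W^1_1}$.
\item $|a_u(M^{\phi_v})-\delta_{uv}|\leq\eta$ for $u,v\in\mathcal A$.
\item $\big|\langle\phi_u,\phi_v\rangle_{W^1_2}-\delta_{uv}p_v|\omega_v|^2\big|\leq\eta$ for $u,v\in\mathcal A$.
\end{enumerate}
\end{lem}

Their proofs occupy the next two sections.

\paragraph{\textit{Proof of Theorem \ref{three}}}
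We may assume that $n\geq14$. Let $K=2^n$, and let $\varepsilon_1,\dots,\varepsilon_K$ be a list of the elements of $\{-1,1\}^n$. For $b\in\R^n$ we have
\[
\delta^2\sum_k\langle b,\varepsilon_k\rangle\varepsilon_k=b,\qquad
\delta^2\sum_k\langle b,\varepsilon_k\rangle^8\leq105|b|^8,
\]
the second relation being Khintchine's inequality. Apply Lemma \ref{l2} to $\mathcal T_K$ with $\mathcal A=\bigcup\mathcal A_k$, and define
\[
Ab=\delta\sum_k\langle b,\varepsilon_k\rangle\sum_{v\in\mathcal A_k}\phi_v,\qquad
Bf=\delta\sum_k\varepsilon_k\sum_{v\in\mathcal A_k}p_v\,a_v(M^f).
\]
For a unit vector $b$, Lemma \ref{l1} with $\lambda_k=\langle b,\varepsilon_k\rangle/2$ gives $|\langle Bf,b\rangle|\leq C\|f\|_{W^1_1}$. Thus $\|B\|\leq C$. Next, $\sum_{v\in\mathcal A_k}p_v=1$ and $|\omega_v|^2\leq2$. So for $\eta$ small enough we have $\|A\|\leq2$ and $\|BJA-\mathrm{Id}\|\leq\frac12$. It remains to replace $A$ by $A(BJA)^{-1}$. \qed

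\section{Proof of Lemma \ref{l1}}\label{sl1}

We use the identity
\begin{equation}\label{max}
\tfrac12\big(|\alpha+\beta|+|\alpha-\beta|\big)=\max(|\alpha|,|\beta|),\qquad\alpha,\beta\in\R,
\end{equation}
and the following norm on $\R^2$, which is strongly curved near the first axis:
\[
\Phi(x,y)=\int_{-1}^1|y-sx|\,|s|^{-4/5}\,ds\leq15\sqrt{x^2+y^2}.
\]

\paragraph{\textit{Four increments.}}
Fix $k$ and condition on the first $k-1$ rounds. Write $\E'$ for the average over $(\sigma,\zeta)$. Let $M_{k-1}=(m,z)\in\R^2\times\R$, $u=(\cos\varphi_k,\sin\varphi_k)$ and $\omega=(u,\zeta)$. Then $M_k$ takes the values
\[
M^\pm=M_{k-1}+te_3\pm a\omega,
\]
where $t$ and $a=a_k$ depend on $(\sigma,\zeta)$, and $\E't=0$. Note that the first splitting does not change $m$.

Let $(x,y)$ and $(x',y')$ be the coordinates of $m$ in the frames rotated by the angles $\varphi_{k-1}$ and $\varphi_k$, respectively. Thus
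\[
x'=x\cos\delta+\sigma y\sin\delta,\qquad y'=y\cos\delta-\sigma x\sin\delta .
\]
Let $e$ be a unit vector with $M_{k-1}=|M_{k-1}|e$. The following quantities are non-negative by convexity:
\begin{align*}
D_1&=\tfrac12\textstyle\sum_\pm|m\pm au|-|m|, &
D_2&=\tfrac12\textstyle\sum_\pm\big(|M^\pm|-e\cdot M^\pm\big),\\
D_3&=\tfrac12\textstyle\sum_\pm\Phi(x'\pm a,y')-\Phi(x',y'), &
D_4&=\E'\Phi(x',y')-\cos\delta\cdot\Phi(x,y).
\end{align*}
The expectations of $D_1$ and $D_2$ are the increments of $\E|m_k|$ and $\E|M_k|$, where $m_k$ is the planar part of $M_k$. Let $\Phi_k$ be $\Phi$ evaluated at the coordinates of $m_k$ in the frame $\varphi_k$. Then $\E(D_3+D_4)=\E\Phi_k-\cos\delta\cdot\E\Phi_{k-1}$. We have $\E\Phi_k\leq15\E|M_K|$ and $K(1-\cos\delta)\leq\frac12$. Summation over the rounds therefore gives
\begin{equation}\label{tel}
\sum_{k=1}^K\E D\leq C\,\E|M_K|,\qquad\text{where } D=D_1+D_2+D_3+D_4 .
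\end{equation}

We will show that, with $\lambda=|\lambda_k|$,
\begin{equation}\label{round}
\delta\lambda\,\E'|a|\leq C\,\E'D+C\delta^2(1+\lambda^8)|M_{k-1}| .
\end{equation}
Since $\delta^2\sum_k(1+\lambda_k^8)\leq2$, the lemma follows from \eqref{tel} and \eqref{round}.

\paragraph{\textit{Large steps.}}
We have $\delta\lambda\leq1$ and $D_1\geq|a|-|m|$. Hence
\begin{equation}\label{large}
\delta\lambda|a|\leq2D_1\qquad\text{if }|a|\geq2|m| .
\end{equation}
This settles the case $M_{k-1}=0$. By homogeneity we assume from now on that $|M_{k-1}|=1$. Then $|x'-x|$ and $|y'-y|$ are at most $\delta\leq\frac1{100}$.

Suppose that $|a|\leq2|m|$, and let $P$ be the orthogonal projection onto $e^\perp$. For $W\neq0$ we have $|W|-e\cdot W\geq|PW|^2/(2|W|)$. Moreover $|M^\pm|\leq4+|t|$, and
\[
\tfrac12\textstyle\sum_\pm|PM^\pm|^2=t^2|m|^2+a^2|P\omega|^2\geq\big(1+t^2/8\big)a^2|P\omega|^2,
\]
because $|m|\geq|a|/2$ and $|P\omega|^2\leq2$. Since $|P\omega|$ is the length of the cross product of $(1,0,\zeta)$ and $(x',y',z)$, we obtain
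\begin{equation}\label{D2}
D_2\geq c\,a^2\big(y'^2+(z-\zeta x')^2\big)\qquad\text{if }|a|\leq2|m| .
\end{equation}

\paragraph{\textit{The case $|x|<\frac12$ or $|y|>\frac1{10}$.}}
Here $y'^2+(z-\zeta x')^2\geq10^{-4}$. Otherwise we would have $|y|\leq0.02$ and $|z|\leq|x|+0.02$, which together with $|M_{k-1}|=1$ forces $|x|\geq\frac12$. So for $|a|\leq2|m|$,
\[
\delta\lambda|a|\leq a^2+\delta^2\lambda^2\leq CD_2+\delta^2\lambda^2 .
\]
With \eqref{large} this gives \eqref{round}.

\paragraph{\textit{The case $|x|\geq\frac12$ and $|y|\leq\frac1{10}$.}}
Put $r=|y/x|+\delta$. By \eqref{max},
\[
D_4=\int_{-1}^1\big(\sin\delta\,|x+sy|-\cos\delta\,|y-sx|\big)_+|s|^{-4/5}\,ds .
\]
On the interval $|s-y/x|\leq\delta/4$ the bracket is at least $\delta/4$, and $|s|\leq r$. Hence
\begin{equation}\label{D4}
D_4\geq\tfrac18\,\delta^2r^{-4/5}.
\end{equation}
In the same way,
\[
D_3=\int_{-1}^1\big(|as|-|y'-sx'|\big)_+|s|^{-4/5}\,ds .
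\]
Let $|a|\leq2|m|$ and $s_0=y'/x'$, so that $|y'|\leq|s_0|\leq\frac14$. On the interval $|s-s_0|\leq|as_0|/4$ we have $|s_0|/2\leq|s|\leq2|s_0|$, and the bracket is at least $|as_0|/4$. Hence
\begin{equation}\label{D3}
D_3\geq\tfrac1{16}\,a^2|y'|^{6/5}.
\end{equation}

Observe that $r\leq2|y'|+3\delta$. If $r\geq6\delta$, then $r\leq4|y'|$, and $a^2r^{6/5}\leq CD_3$ by \eqref{D3}. If $r<6\delta$, then $a^2r^{6/5}\leq144\,\delta^2r^{-4/5}\leq CD_4$ by \eqref{D4}. Set
\[
w=(z-\zeta x')^2+r^{6/5}.
\]
Using \eqref{D2} we get $a^2w\leq CD$ whenever $|a|\leq2|m|$. We combine this with $\delta\lambda|a|\leq a^2w+\delta^2\lambda^2/w$ and with \eqref{large}. For all $(\sigma,\zeta)$ we obtain
\begin{equation}\label{point}
\delta\lambda|a|\leq CD+\delta^2\lambda^2/w .
\end{equation}

For fixed $\sigma$ the function $1/w$ is unimodal in $\zeta$. Comparing its average with the integral, and using $|x'|\geq\frac13$ and $r^{3/5}\geq1/K$, we find
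\[
\frac1K\sum_\zeta\frac1w\leq\frac1{Kr^{6/5}}+\frac{\pi}{|x'|\,r^{3/5}}\leq Cr^{-3/5}.
\]
By Young's inequality $\lambda^2r^{-3/5}\leq\lambda^8+r^{-4/5}$, and $\delta^2r^{-4/5}\leq8D_4$ by \eqref{D4}. Thus averaging \eqref{point} gives \eqref{round}. \qed

\section{Proof of Lemma \ref{l2}}\label{sl2}

For an inner vertex $v$ with $q$ children, divide $\T$ into $q$ equal arcs $I_{v'}$ indexed by the children. Let $\chi_{v'}$ be the convolution of the indicator of $I_{v'}$ with a smooth probability density. The functions $\chi_{v'}$ take values in $[0,1]$, have mean $1/q$ and add up to $1$. We fix the density first, so that they are as close to the indicators in $L_1$ as we wish.

Next we choose vectors $\xi_v\in\Z^3$, going from the root towards the leaves. Each $\xi_v$ is taken very long in terms of the previous choices, with $\xi_v/|\xi_v|$ very close to $\omega_v/|\omega_v|$. Put $w_v=1$ at the root, and
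\[
w_{v'}(x)=w_v(x)\,\chi_{v'}(\xi_v\cdot x)
\]
for a child $v'$ of $v$.

\paragraph{\textit{The martingale.}}
The vectors $\widetilde M(v)=p_v^{-1}\int w_v\nabla f$ form a martingale whose terminal value has $L_1$ norm at most $\|\nabla f\|_1$. Let $S$ be a periodic primitive of $\chi_{v'}-1/q$. Then
\[
\widetilde M(v')-\widetilde M(v)=p_{v'}^{-1}\int w_v\,S'(\xi_v\cdot x)\,\nabla f\,dx .
\]
Let $e=\xi_v/|\xi_v|$, and let $\tau$ be a unit vector orthogonal to $e$. Two integrations by parts give
\[
\int w_v\,S'(\xi_v\cdot x)\,\partial_\tau f\,dx
=-\int S'(\xi_v\cdot x)\,f\,\partial_\tau w_v\,dx
=\frac1{|\xi_v|}\int S(\xi_v\cdot x)\,\partial_e\big(f\,\partial_\tau w_v\big)\,dx .
\]
The function $w_v$ is fixed before $\xi_v$. So the distance from $\widetilde M(v')-\widetilde M(v)$ to the line $\R\omega_v$ can be made an arbitrarily small multiple of $\|f\|_{W^1_1}$.

Define $M^f$ by projecting each increment of $\widetilde M$ orthogonally onto the corresponding line. This is an admissible martingale. It satisfies (1), because the tree is finite. For $v\in\mathcal A$ put $h_v=w_{v^+}-w_{v^-}$. Then
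\begin{equation}\label{av}
a_v(M^f)=\frac1{p_v|\omega_v|^2}\int h_v\,\omega_v\cdot\nabla f .
\end{equation}

\paragraph{\textit{The functions $\phi_v$.}}
Let $S_v$ be a periodic primitive of $\chi_{v^+}-\chi_{v^-}$, and set
\[
\phi_v(x)=\frac{|\omega_v|}{|\xi_v|}\,w_v(x)\,S_v(\xi_v\cdot x).
\]
By the choice of $\xi_v$, both $\phi_v$ and $\nabla\phi_v-h_v\omega_v$ are uniformly as small as we wish. In view of \eqref{av}, properties (2) and (3) follow once we know that $\int h_uh_v$ is close to $\delta_{uv}p_v$.

To see this, replace each $\chi_{v'}$ by the indicator of $I_{v'}$. The maps $x\mapsto\xi_v\cdot x$ preserve measure, so this changes each $w_v$ little in $L_1$, whatever the frequencies are. The new functions are indicators of sets $E_v$, and the sets belonging to the children of $v$ partition $E_v$. By the Riemann--Lebesgue lemma, $|E_{v'}|\to|E_v|/q$ as $|\xi_v|\to\infty$. So $|E_v|$ is as close to $p_v$ as we wish, and the claim follows. \qed

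\section{Singular numbers in dimension two}\label{s2}

Let $n$ be large, and let $B\colon W^1_1(\T^2)\to\R^n$ satisfy $|Bf|\leq\|\nabla f\|_1$. Put
\[
u_\xi(x)=\frac{e^{2\pi i\xi\cdot x}}{2\pi|\xi|},\qquad
\mathcal E=\sum_{\xi\in\Z^2\setminus\{0\}}|Bu_\xi|^2 .
\]
The number $\mathcal E$ is the squared Hilbert--Schmidt norm of $B$ for the inner product $\int\nabla f\cdot\nabla g$. Clearly $\mathcal E\leq n$. We will prove that
\begin{equation}\label{goal}
\mathcal E\leq\frac{Cn}{\log^2n}.
\end{equation}

\paragraph{\textit{Cells.}}
Let $L=\lfloor n^{1/36}\rfloor$ and $N=L^3$. For an integer $m$, divide $\T^2$ into $m^2$ equal squares and cut them by parallel diagonals. We call the resulting triangles the $m$-mesh. Fix $m_0\in\{L,L^2,L^3\}$ and an integer $j_1\geq1$. A \emph{cell} of generation $j$, where $0\leq j\leq j_1$, is a triangle of the $m_0N^j$-mesh. A cell of generation $j<j_1$ is called \emph{inner}; it has $N^2$ children of equal area.

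For an inner cell $Q$, let $W_Q$ be the space of continuous functions which vanish outside $Q$ and are affine on each child of $Q$. We give it the inner product $\av_Q\nabla f\cdot\nabla g$. The gradients of functions from different spaces $W_Q$ are orthogonal in $L_2$. Let
\[
B_Q=|Q|^{-1}B|_{W_Q},\qquad e_Q=\|B_Q\|_{HS}^2 .
\]
Then $\|B_Q\|\leq1$, and
\begin{equation}\label{eQ}
e_Q\leq\dim W_Q\leq N^2,\qquad\sum_Q|Q|\,e_Q\leq\mathcal E .
\end{equation}
Moreover, for each cell $R$ and each $b\in\R^n$,
\begin{equation}\label{bessel}
\sum_{Q\subset R}|Q|\,\|B_Q^*b\|^2\leq|R|\,|b|^2 .
\end{equation}
Indeed, if $F=\sum_{Q\subset R}B_Q^*b$, then the left side equals $\|\nabla F\|_2^2$. It also equals $\langle b,BF\rangle$, which is at most $|b|\,|R|^{1/2}\|\nabla F\|_2$.

\paragraph{\textit{Directions.}}
Write $\nu(\theta)=(\cos\theta,\sin\theta)$ and $\tau(\theta)=(-\sin\theta,\cos\theta)$. For $0\leq i<L$ let $\theta_i=2\pi i/L$, and define a linear map of $\R^2$ by
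\[
S_iv=\big(v\cdot\tau(\theta_i),\ L^{-1}v\cdot\nu(\theta_i)\big).
\]
Let $G_{Q,i}$ be the positive invertible operator on $W_Q$ with quadratic form $\av_Q|S_i\nabla f|^2$. Set
\[
\gamma_Q=\frac1L\sum_i\operatorname{tr}\big(B_QG_{Q,i}^{-1/2}B_Q^*\big),\qquad
\Gamma=\sum_Q|Q|\,\gamma_Q .
\]
We estimate $\Gamma$ from both sides. The lower bound is where the dimension matters: the reciprocal of an angle is not integrable on the circle.

\begin{lem}\label{l3}
One can choose $m_0$ and $j_1$, and compose $B$ with a translation, in such a way that
\[
\Gamma\geq c\log n\sum_{|\xi|\geq L^2}|Bu_\xi|^2 .
\]
\end{lem}

\begin{lem}\label{l4}
For all $m_0$, $j_1$ and $0<t\leq\log n$ we have $t\,\Gamma\leq C(n+t^2\mathcal E)$.
\end{lem}

These lemmas are proved in Sections \ref{sl3} and \ref{sl4}.

\paragraph{\textit{Proof of Theorem \ref{two}}}
Translations do not change $\mathcal E$, and the frequencies with $|\xi|<L^2$ contribute at most $CL^4$ to it. The two lemmas give
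\[
c\,t\log n\,(\mathcal E-CL^4)\leq C(n+t^2\mathcal E).
\]
Taking for $t$ a small multiple of $\log n$, we obtain \eqref{goal}.

Now let $B$ be as in the theorem, with $\|B\|=1$. Let $P$ be an orthogonal projection of rank $n$ in the target space. By the Poincar\'e inequality, \eqref{goal} applies to a fixed multiple of the operator $f\mapsto PB(f-\int f)$. Hence $\|PBJ\|_{HS}^2\leq Cn/\log^2n$. On the other hand, $n\,s_n(BJ)^2\leq\sup_P\|PBJ\|_{HS}^2$. This proves the theorem for large $n$, and for bounded $n$ it is trivial. \qed

\section{Proof of Lemma \ref{l3}}\label{sl3}

In this section we complexify the spaces $W_Q$. Let $p_{Q,\xi}\in W_Q$ represent the functional $f\mapsto\av_Q\nabla f\cdot\overline{\nabla u_\xi}$. The translated operator $B^zf=B(f(\cdot+z))$ satisfies
\[
B^z_Qf=\sum_\xi e^{2\pi i\xi\cdot z}\,\langle f,p_{Q,\xi}\rangle\,Bu_\xi .
\]
Let $\gamma_Q^z$ be the number $\gamma_Q$ computed for $B^z$. Parseval's identity in the variable $z$ gives
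\begin{equation}\label{pars}
\int_{\T^2}\gamma_Q^z\,dz=\sum_\xi|Bu_\xi|^2\cdot\frac1L\sum_i\big\langle G_{Q,i}^{-1/2}p_{Q,\xi},\,p_{Q,\xi}\big\rangle .
\end{equation}

Suppose that $Q$ belongs to the $m$-mesh and that $L\leq|\xi|/m\leq L^2$. Let $\chi\geq0$ be a fixed smooth bump function on a triangle, rescaled so that it is supported in $Q$. Let $f\in W_Q$ be the piecewise affine interpolant of $\chi u_\xi$. The second derivatives of $\chi u_\xi$ are $O(|\xi|)$, and the children of $Q$ have diameter $O(1/(mN))$. Therefore
\[
\nabla f=\chi\nabla u_\xi+O\Big(\frac m{|\xi|}+\frac{|\xi|}{mN}\Big)=\chi\nabla u_\xi+O\Big(\frac1L\Big).
\]
Write $p=p_{Q,\xi}$ and $G=G_{Q,i}$. It follows that
\[
|\langle f,p\rangle|\geq c,\qquad\|f\|\leq C,\qquad
\langle Gf,f\rangle^{1/2}\leq C\Big(\frac{|\xi\cdot\tau(\theta_i)|}{|\xi|}+\frac1L\Big).
\]
By the Cauchy--Schwarz inequality,
\[
|\langle f,p\rangle|^2\leq\langle G^{-1/2}p,p\rangle\,\langle G^{1/2}f,f\rangle
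\leq\langle G^{-1/2}p,p\rangle\,\|f\|\,\langle Gf,f\rangle^{1/2}.
\]
So the average over $i$ in \eqref{pars} is at least
\[
\frac cL\sum_i\Big(\frac{|\xi\cdot\tau(\theta_i)|}{|\xi|}+\frac1L\Big)^{-1}\geq c\log L\geq c\log n .
\]

Every $\xi$ with $|\xi|\geq L^2$ satisfies $L\leq|\xi|/m\leq L^2$ for some $m=L^l$ with $l\geq1$. This $m$ has the form $m_0N^j$ for one of the three values of $m_0$. Multiply \eqref{pars} by $|Q|$, and sum over all inner cells and over the three values of $m_0$. For $j_1$ large enough the sum is at least $c\log n\sum_{|\xi|\geq L^2}|Bu_\xi|^2$. It remains to pick $m_0$ and $z$. \qed

\section{Proof of Lemma \ref{l4}}\label{sl4}

Put $\Theta=n^{2/3}$. Then $N^4\leq\Theta^{1/2}$ and $L\leq\Theta^{1/2}$.

\paragraph{\textit{Blocks.}}
The cells of generation $0$ are declared to be \emph{roots}. The \emph{block} $\mathcal B(R)$ of a root $R$ consists of the inner cells $Q\subset R$ with
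\[
\sum_{Q\subsetneq Q'\subset R}e_{Q'}<\Theta .
\]
The maximal cells contained in $R$ which do not belong to $\mathcal B(R)$ form a partition of $R$. We denote by $R(x)$ the one containing $x$. Those among them which are inner become new roots. In this way each inner cell belongs to exactly one block.

The sum of $e_Q$ over the cells of $\mathcal B(R)$ containing $x$ is at most $2\Theta$. It is at least $\Theta$ if $R(x)$ is a root. So \eqref{eQ} gives
\begin{equation}\label{roots}
\sum_{R\text{ a root}}|R|\leq1+\mathcal E/\Theta\leq2n^{1/3}.
\end{equation}

\paragraph{\textit{Test functions.}}
Fix a root $R$. For $b\in\R^n$ and $x\in R$ define
\[
F_i(b)=\sum_{Q\in\mathcal B(R)}G_{Q,i}^{-1/2}B_Q^*b,\qquad Y_i(x)b=S_i\nabla F_i(b)(x).
\]
Thus $Y_i(x)$ is a $2\times n$ matrix, which we measure in the Hilbert--Schmidt norm. The next lemma lets us take the maximum over all directions without losing a logarithm.

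\begin{lem}\label{l5}
We have $\av_R|Y_i|^4\leq C\Theta^2$ for each $i$, and $\av_R\max_i|Y_i|^2\leq C\Theta$.
\end{lem}

\begin{proof}
Fix $i$. Regard $R$ as a probability space, with the $\sigma$-fields $\mathcal F_k$ generated by the cells of generation $k$. Let $d_k$ be the contribution to $Y_i$ of the cells of generation $k$, and let $Z_k=\sum_{l<k}d_l$. Then $(Z_k)$ is a martingale.

By the definition of $G_{Q,i}$, on a cell $Q\in\mathcal B(R)$ of generation $k$ we have $\av_Q|d_kb|^2=\|B_Q^*b\|^2$. Consequently $e_k:=\E(|d_k|^2\mid\mathcal F_k)$ equals $e_Q$ on such a cell, and it vanishes elsewhere. Thus
\[
\sum_ke_k\leq2\Theta,\qquad e_k\leq\Theta^{1/2},\qquad|d_k|^2\leq N^2e_k\leq\Theta^{1/2}.
\]
Applying \eqref{bessel} to the two rows of an $\mathcal F_k$-measurable matrix $Z$, we also get
\begin{equation}\label{weak}
\E\Big(\sum_{l\geq k}\langle Z,d_l\rangle^2\;\Big|\;\mathcal F_k\Big)\leq2|Z|^2 .
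\end{equation}

Now write
\[
|Y_i|^2-\sum_ke_k=\sum_k\big(|d_k|^2-e_k\big)+2\sum_k\langle Z_k,d_k\rangle .
\]
Both sums on the right are sums of martingale differences. The first has second moment at most $2\Theta^{3/2}$.

For the second, let $\kappa_j$ be the first $k$ with $\sum_{l<k}e_l\geq j\Theta^{1/2}$, or $j_1$ if there is no such $k$. These stopping times divide the indices into at most $C\Theta^{1/2}$ stretches $\kappa_j\leq k<\kappa_{j+1}$. On each stretch $\sum e_k\leq2\Theta^{1/2}$. By \eqref{weak} and Doob's inequality, the sum over one stretch satisfies
\[
\E\sum\langle Z_k,d_k\rangle^2\leq2\E\sum\langle Z_{\kappa_j},d_k\rangle^2+2\E\sum|Z_k-Z_{\kappa_j}|^2e_k\leq8\Theta+32\Theta .
\]
Therefore
\[
\av_R\Big(|Y_i|^2-\sum_ke_k\Big)^2\leq C\Theta^{3/2}.
\]
This gives the first assertion. It also gives $\av_R\max_i|Y_i|^2\leq2\Theta+C(L\Theta^{3/2})^{1/2}\leq C\Theta$.
\end{proof}

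We also need to know how the mean of a seminorm over the circle reacts to a random perturbation. Below, $\av_\theta$ is the average over $[0,2\pi)$.

\begin{lem}\label{l6}
Let $q$ be a seminorm on $\R^2$ with $q(v)\leq|v|$. Let $X_\theta$ be symmetric random vectors such that $\E|X_\theta\cdot\tau(\theta)|^4\leq\rho^4$ for all $\theta$. Then
\[
\av_\theta\,\E\,q\big(\nu(\theta)+X_\theta\big)\leq\av_\theta\,q(\nu(\theta))+C\rho^2+C\av_\theta\E|X_\theta|^4 .
\]
\end{lem}

\begin{proof}
Every seminorm on the plane has the form $q(v)=\int|v\cdot e|\,d\mu(e)$ for a positive measure $\mu$ on the unit circle (cf. \cite[Section 3.5]{Sch}). Averaging over $v=\nu(\theta)$ shows that $\|\mu\|\leq\pi/2$. So it suffices to treat $q(v)=|v\cdot e|$.

Let $s=|\nu(\theta)\cdot e|$. By \eqref{max} and symmetry, the expected increase of $q$ at $\nu(\theta)$ equals $\E(|X_\theta\cdot e|-s)_+$. Since $|X_\theta\cdot e|\leq|X_\theta\cdot\tau(\theta)|+s|X_\theta|$, this is at most
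\[
\E\big(|X_\theta\cdot\tau(\theta)|-\tfrac s2\big)_++\E\big(|X_\theta|-\tfrac12\big)_+
\leq\min\big(\rho,\,8\rho^4s^{-3}\big)+8\E|X_\theta|^4 .
\]
The average of the minimum over $\theta$ is at most $C\rho^2$.
\end{proof}

\paragraph{\textit{The seminorm of a cell.}}
From now on $b$ is uniformly distributed on the sphere of radius $\frac12$ in $\R^n$, and $\E$ refers to $b$. For a cell $R$ and $v\in\R^2$ put
\[
q_R(v,b)=\inf_F\Big(\av_R|v+\nabla F|-|R|^{-1}\langle b,BF\rangle\Big),
\]
where $F$ runs over $\sum_{Q\subset R}W_Q$. For a cell of the last generation this means $q_R(v,b)=|v|$.

Since $|BF|\leq\|\nabla F\|_1$, the expression in brackets is at least $\frac12\av_R|v+\nabla F|-\frac12|v|$. This is non-negative, because $\nabla F$ has mean zero on $R$. It follows that $q_R$ is sublinear in $v$ and that $0\leq q_R(v,b)\leq|v|$. It also follows that the infimum may be restricted to those $F$ with $\av_R|\nabla F|\leq4|v|$. So $q_R$ is $4|v|$-Lipschitz in $b$.

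We have $q_R(-v,b)=q_R(v,-b)$. Hence $\bar q_R(v)=\E\,q_R(v,b)$ is a seminorm. By the Poincar\'e inequality on the sphere, the variance of $q_R(v,b)$ is at most $C|v|^2/n$. Both $q_R$ and $\bar q_R$ are $1$-Lipschitz in $v$. Using a net of about $n^{1/3}$ points on the unit circle, we get
\begin{equation}\label{conc}
\E\sup_{|v|=1}\big|q_R(v,b)-\bar q_R(v)\big|^2\leq Cn^{-2/3}.
\end{equation}
Finally, set $\pi_R=\av_\theta\,\bar q_R(\nu(\theta))\in[0,1]$.

\paragraph{\textit{Proof of Lemma \ref{l4}}}
Fix a root $R$. For $\theta_i\leq\theta<\theta_i+2\pi/L$ put $X_\theta(x)=t\nabla F_i(b)(x)$. This vector is linear in $b$, and it is constant on each of the cells $R(x)$. Add to $tF_i(b)$ nearly optimal functions on these cells. The definition of $q_R$ then gives
\begin{equation}\label{dp}
q_R(\nu(\theta),b)\leq\av_R\,q_{R(x)}\big(\nu(\theta)+X_\theta(x),b\big)-t|R|^{-1}\langle b,BF_i(b)\rangle .
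\end{equation}
We average this inequality over $b$ and $\theta$. The left side becomes $\pi_R$. The subtracted term becomes
\[
\frac t{4n|R|}\sum_{Q\in\mathcal B(R)}|Q|\,\gamma_Q .
\]

It remains to estimate the first term on the right of \eqref{dp}. By the definition of $S_i$,
\[
|X_\theta|\leq tL\,|Y_ib|,\qquad|X_\theta\cdot\tau(\theta)|\leq Ct\,|Y_ib| .
\]
Moreover $\E|Y_ib|^4\leq C|Y_i|^4/n^2$. By Lemma \ref{l5} and our choice of parameters,
\[
\av_R\E|X_\theta|^4\leq Ct^4L^4\Theta^2n^{-2}\leq Cn^{-1/3}.
\]
Hence, by \eqref{conc} and the Cauchy--Schwarz inequality, replacing $q_{R(x)}$ by $\bar q_{R(x)}$ changes the average by at most $Cn^{-1/3}$. For each $x$ we now apply Lemma \ref{l6} to the seminorm $\bar q_{R(x)}$, with $\rho^2=Ct^2\max_i|Y_i(x)|^2/n$. By Lemma \ref{l5}, the average of $\rho^2$ over $R$ is at most $Ct^2\Theta/n$. Altogether,
\[
\frac t{4n}\sum_{Q\in\mathcal B(R)}|Q|\,\gamma_Q\leq\int_R\pi_{R(x)}\,dx-|R|\,\pi_R+C|R|\Big(\frac{t^2\Theta}n+n^{-1/3}\Big).
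\]

Sum over all roots. The terms containing $\pi$ telescope, and their total is at most $1$. By \eqref{roots} we obtain
\[
\frac{t\,\Gamma}{4n}\leq C+\frac{Ct^2(\Theta+\mathcal E)}n .
\]
Since $t^2\Theta\leq Cn$, the lemma follows. \qed

\end{document}
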